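# A short proof of Strehlke's expansion of the arrival time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Strehlke found the first non-round term in the expansion of the arrival time of a convex mean curvature flow at its maximum. He also showed that every homogeneous harmonic polynomial of degree at least two occurs in this term. We give a short proof of the whole theorem, including the unique continuation statement contained in it. The expansion follows from three applications of one linear inequality. The examples come from one contraction in an algebra of spherical harmonic series.

## 1. Introduction

Let $n\ge1$ and let $\Omega\subset\mathbb R^{n+1}$ be a smooth bounded convex domain. Its *arrival time* is the solution $t$ of the level set equation
$$
|\nabla t|\operatorname{div}\frac{\nabla t}{|\nabla t|}=-1\ \text{ in }\Omega,\qquad t=0\ \text{ on }\partial\Omega .
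$$
Put
$$
\lambda_j=\frac{j(j+n-1)}{2n}-1,\qquad \Lambda=\{\lambda_0,\lambda_1,\lambda_2,\dots\}=\Big\{-1,-\frac12,\frac1n,\dots\Big\}.
$$
Then $2+2\lambda_j=j+j(j-1)/n$ and $\lambda_{j+1}-\lambda_j=\frac12+\frac jn$.

**Theorem.**

**(a)** *Suppose $t$ attains its maximum $T$ at the origin. Then either $\Omega$ is a ball and $t=T-|x|^2/(2n)$, or there are an integer $k\ge2$ and a nonzero homogeneous harmonic polynomial $P$ of degree $k$ such that, as $x\to0$,*
$$
t(x)=T-\frac{|x|^2}{2n}+|x|^{k(k-1)/n}P(x)+O\big(|x|^{\sigma+k+k(k-1)/n}\big),\qquad \sigma=\min\{1,2\lambda_k\}. \tag{1}
$$
*More precisely, in the second case there are homogeneous harmonic polynomials $P_j$ of degree $j$, with $P_k=P$, such that for every $\gamma\in(\lambda_k,2\lambda_k]\setminus\Lambda$,*
$$
t(x)=T-\frac{|x|^2}{2n}+\sum_{\lambda_k\le\lambda_j<\gamma}|x|^{j(j-1)/n}P_j(x)+O\big(|x|^{2+2\gamma}\big). \tag{2}
$$

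**(b)** *For every $k\ge2$ and every homogeneous harmonic polynomial $P$ of degree $k$, there is a smooth bounded strictly convex domain whose arrival time attains its maximum at the origin and satisfies (1).*

Formula (1) is the case $\gamma=\lambda_k+\sigma/2$ of (2). We have $\sigma=1$ unless $k=2$ and $n\ge3$, in which case $\sigma=2/n$.

### Earlier work

Huisken [Hu2] proved that $t$ is $C^2$. Kohn and Serfaty [KS] proved that it is $C^3$ when $n=1$, and Sesum [Se] showed that it need not be $C^3$ when $n\ge2$.

The theorem above is Strehlke's [S1, Theorem 1.1], together with the refinement given by [S1, Theorem 2.1]. We also include the endpoint $\gamma=2\lambda_k$. Following Naito, Strehlke first constructs strong stable manifolds for the rescaled flow, using energy estimates and a tame Sobolev estimate for the nonlinearity. He then analyses three spectral projections of a solution. He obtains (b) by applying Brouwer's theorem to the map that sends a point of the stable manifold to its limit profile. The dichotomy in (a) also needs the unique continuation theorem of the companion paper [S2].

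Choi and Hung [CH] treat leading asymptotics for a general class of evolution equations, and follow Strehlke for unique continuation. Huang and Zhu expand the rescaled flow to all orders [HZ1], and prescribe higher modes by a refined stable manifold analysis [HZ2]. These papers go further than the theorem above, by longer arguments.

### What is new

The contribution of this paper is the proof.

* **Part (b)** is proved directly and independently of (a). We prescribe the leading term and solve for the rest in a norm for which the product estimate and the gain of two derivatives each take one line. Smoothness is built into the norm. No stable manifold, limit-profile map, Brouwer theorem, energy estimate, tame estimate or parabolic regularity theory is needed.
* **Part (a)** follows from the single inequality (8), used with weight zero, with very large weights, and with a weight just above the decay rate. No invariant manifold is constructed, and no rate of convergence is assumed.

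Several ideas are borrowed. The operator $G$ of Section 3 is the classical Lyapunov–Perron operator. Step 2 of Section 4 and the use of interpolation there adapt [S2]. However, we take the smallness from the growing spectral gaps, an idea going back to Lax [La], rather than from exponential convergence. The norm in Section 5 is a spherical version of the Fourier norms of Duchon and Robert [DR]; see also Ambrose [Am].

### What we assume

Apart from textbook facts about Sobolev spaces and spherical harmonics, we use only the following classical result. It is also the starting point of [S1].

**Convergence to a round point** (Huisken [Hu1] for $n\ge2$, Gage–Hamilton [GH] for $n=1$). *The unique smooth mean curvature flow $M_\tau$ with $M_0=\partial\Omega$ exists on a finite interval $[0,T)$, is strictly convex for $\tau>0$, and shrinks to a point $x_0$ enclosed by every $M_\tau$. The hypersurfaces $(2n(T-\tau))^{-1/2}(M_\tau-x_0)$ converge in $C^\infty$ to the unit sphere as $\tau\to T$.*

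Weakly convex initial data are included, since they become strictly convex at once by the strong maximum principle [Ma, Chapter 2]. The arrival time is given by $t=\tau$ on $M_\tau$ and $t(x_0)=T$ [ES]. For $x_0=0$, this convergence statement yields only $t=T-|x|^2/(2n)+o(|x|^2)$.

## 2. An equation on the sphere

The arrival time of $c\Omega$ is $c^2t(x/c)$. Thus dilation preserves the form of (2) and replaces $P_j$ by $c^{-2\lambda_j}P_j$. We may therefore work with $T=1$. In (b) it suffices to realize some positive multiple of $P$, because $\lambda_k\neq0$.

Let $S$ be the unit sphere; from now on $\nabla$ and $\Delta$ act on $S$. Let $E_j$ be the space of spherical harmonics of degree $j$, and write $v_j$ for the component in $E_j$ of a function $v$. The operator
$$
A=-\frac1{2n}\Delta-1
$$
acts on $E_j$ as multiplication by $\lambda_j$.

**The equation.** Consider radial graphs $\{e^{w(\omega,\tau)}\omega:\omega\in S\}$, and put $W=(1+|\nabla w|^2)^{1/2}$. Their outward normal velocity is $e^w\partial_\tau w/W$, and their mean curvature is
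$$
e^{-w}W^{-1}\big(n-\Delta w+W^{-2}\nabla^2w(\nabla w,\nabla w)\big).
$$
Substitute $\tau=1-e^{-s}$ and $e^{2w}=2ne^{-s}(1+u)$, so that $e^{2w}\partial_\tau w=n(u'-u-1)$, where $u'=\partial_su$. We find that the hypersurfaces
$$
M_{1-e^{-s}}=\Big\{x=|x|\omega:\ \frac{|x|^2}{2n}=e^{-s}\big(1+u(\omega,s)\big)\Big\},\qquad s\ge0, \tag{3}
$$
move by mean curvature if and only if
$$
n(u'-u)=\Delta h-\frac{\langle\nabla|\nabla h|^2,\nabla h\rangle}{2(1+|\nabla h|^2)},\qquad h=\tfrac12\log(1+u). \tag{4}
$$

Let $Z_a$ run over the rotation fields $x_i\partial_l-x_l\partial_i$, $i<l$. They preserve each $E_j$, and on $S$ we have $\Delta=\sum_a Z_a^2$ and $\langle\nabla v,\nabla w\rangle=\sum_a Z_av\,Z_aw$. Write $Ju=(u,Z_au,Z_aZ_bu)_{a,b}$. Then (4) reads
$$
u'+Au=F(Ju),\qquad F(0)=0,\quad dF(0)=0. \tag{5}
$$
Here $F$ is a fixed rational function with no poles in the half-space where its first variable exceeds $-1$. The proof uses nothing else about $F$.

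**From $u$ to $t$.** Suppose that the flow of $\partial\Omega$ is given by (3), that $0<\lambda_k<\gamma\le2\lambda_k$, and that uniformly on $S$,
$$
u=\sum_{\lambda_k\le\lambda_j<\gamma}e^{-\lambda_js}\phi_j+O(e^{-\gamma s}),\qquad \phi_j\in E_j. \tag{6}
$$
For $x=|x|\omega\ne0$ put $q=|x|^2/(2n)$ and $e^{-s}=1-t(x)$. By (3),
$$
t(x)=1-q+e^{-s}u(\omega,s). \tag{7}
$$
As $x\to0$ we have $s\to\infty$ and $e^{-s}=q/(1+u)=q(1+O(q^{\lambda_k}))$. Hence $e^{-(1+\lambda_j)s}=q^{1+\lambda_j}+O(q^{1+2\lambda_k})$ for each $j\ge k$, and
$$
t(x)=1-q+\sum_{\lambda_k\le\lambda_j<\gamma}q^{1+\lambda_j}\phi_j(\omega)+O(q^{1+\gamma}).
$$
So **(6) implies (2)**, with $P_j(x)=(2n)^{-1-\lambda_j}|x|^j\phi_j(x/|x|)$.

## 3. The linear estimate

Put $\|v\|_{H^m}=\|(1-\Delta)^{m/2}v\|_{L^2(S)}$. Fix an integer $m\ge n$ and write $\|v\|=\|v\|_{H^m}$. The spaces $E_j$ are orthogonal in $H^m$. Since $m>n/2$, we have $\sup|v|\le C\|v\|$ and $\|vw\|\le C\|v\|\|w\|$. For a continuous path $f:[0,\infty)\to H^m$, put
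$$
|f|_\gamma=\sup_{s\ge0}e^{\gamma s}\|f(s)\|.
$$

Let $\gamma\in\mathbb R$ have distance $d>0$ from $\Lambda$. Let $\Pi^+$ and $\Pi^-$ be the projections onto the modes with $\lambda_j>\gamma$ and $\lambda_j<\gamma$, respectively. For $|f|_\gamma<\infty$ define
$$
Gf(s)=\int_0^se^{-(s-r)A}\Pi^+f(r)\,dr-\int_s^\infty e^{-(s-r)A}\Pi^-f(r)\,dr .
$$

**Lemma.** *Let $|f|_\gamma<\infty$.*

*(i) For each $j$, we have $(Gf)_j'+\lambda_j(Gf)_j=f_j$ and $|(Gf)_j|_\gamma\le|f_j|_\gamma/|\lambda_j-\gamma|$.*

*(ii) If $u$ is a smooth solution of $u'+Au=f$, there are $\phi_j\in E_j$ such that for all $s\ge0$,*
$$
e^{\gamma s}\Big\|u(s)-\sum_{\lambda_j<\gamma}e^{-\lambda_js}\phi_j\Big\|\le e^{-ds}\|u(0)\|+\frac2d|f|_\gamma. \tag{8}
$$
*If $|u|_\gamma<\infty$, all these $\phi_j$ vanish.*

*Proof.* In both integrals the operator applied to $f(r)$ has norm at most $e^{-\gamma(s-r)-d|s-r|}$. Hence $|Gf|_\gamma\le\frac2d|f|_\gamma$. On $E_j$ only one of the integrals occurs, and $d$ may be replaced by $|\lambda_j-\gamma|$. This gives the bound in (i), and the equation in (i) follows by differentiation.

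By (i), each component of $u-Gf$ has the form $e^{-\lambda_js}\phi_j$. Since $\Pi^+Gf(0)=0$,
$$
u=\sum_{\lambda_j<\gamma}e^{-\lambda_js}\phi_j+e^{-sA}\Pi^+u(0)+Gf ,
$$
which gives (8). If $|u|_\gamma<\infty$, the finite sum is $O(e^{-\gamma s})$, so each of its terms is zero. ∎

## 4. Proof of (a)

Every $M_\tau$, including $M_0$, is convex and encloses the origin. So the whole flow has the form (3), with $u>-1$ smooth on $S\times[0,\infty)$. Convergence to a round point says that $u(s)\to0$ in $C^\infty(S)$. In particular, $1+u$ is bounded away from zero and every Sobolev norm of $u(s)$ is bounded.

Put $f=F(Ju)$. Taylor's formula gives $F(z)=\sum z_\alpha z_\beta F_{\alpha\beta}(z)$ with $F_{\alpha\beta}$ smooth on the half-space. The Leibniz rule and Sobolev embedding then give
$$
\|f(s)\|\le C\|u(s)\|_{C^{m+2}}^2\le C\|u(s)\|_{H^{m+n+2}}^2, \tag{9}
$$
where the constants may depend on $u$ but not on $s$. For $0<\theta<1$ and $\ell=m+(n+2)/(1-\theta)$, Hölder's inequality gives $\|u\|_{H^{m+n+2}}\le\|u\|^\theta\|u\|_{H^\ell}^{1-\theta}$. The last factor is bounded, so
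$$
\|f(s)\|\le C_p\|u(s)\|^p\qquad\text{for all } s\ge0\text{ and } 1\le p<2. \tag{10}
$$
Define the decay rate $\lambda=\sup\{\gamma:|u|_\gamma<\infty\}\in[0,\infty]$.

**Step 1: $\lambda>0$.** Let $b(a)=\sup_{s\ge a}\|u(s)\|$. Apply (8) to $u(a+\cdot)$ with $\gamma=0\notin\Lambda$. The $\phi_j$ vanish because $u$ is bounded, so (10) gives
$$
b(a+1)\le e^{-d}b(a)+Cb(a)^{3/2}.
$$
Since $b(a)\to0$, we get $b(a+1)\le e^{-d/2}b(a)$ for large $a$. Hence $\lambda>0$.

**Step 2: if $\lambda=\infty$, then $\Omega$ is a ball.** Take $\gamma=(\lambda_i+\lambda_{i+1})/2$, so that $d=\frac14+\frac i{2n}$. Since $|u|_\gamma<\infty$, the $\phi_j$ vanish, and (8) and (10) give
$$
|u|_\gamma\le\|u(0)\|+\frac{2C_1}d|u|_\gamma .
$$
For large $i$ we have $d\ge4C_1$, and therefore $\|u(s)\|\le2e^{-\gamma s}\|u(0)\|$. Letting $i\to\infty$ shows that $u(s)=0$ for all $s>0$, and by continuity for $s=0$. By (3) and (7), $\Omega$ is a ball and $t=1-|x|^2/(2n)$.

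**Step 3: if $\lambda<\infty$, then (2) holds.** Let $\gamma\in(\lambda,2\lambda)\setminus\Lambda$. By (10) with $\gamma/\lambda<p<2$, we have $|f|_\gamma<\infty$. So (8) gives
$$
u=\sum_{\lambda_j<\gamma}e^{-\lambda_js}\phi_j+O(e^{-\gamma s})
$$
in $H^m$, and hence uniformly on $S$. The $\phi_j$ are not all zero, because $\gamma>\lambda$. Let $\phi_k$ be the first nonzero one. Then $e^{\lambda_ks}u(s)\to\phi_k\neq0$ in $H^m$. Thus $\lambda_k=\lambda>0$, so $k\ge2$. This proves (6). The coefficients $\phi_j=\lim_{s\to\infty} e^{\lambda_js}u_j(s)$ do not depend on $\gamma$.

For the endpoint, note that $m\ge n$ was arbitrary. The integer $k$ does not depend on $m$, since $e^{\lambda_ks}u(s)$ has a nonzero limit in $L^2$. So $u=O(e^{-\lambda_ks})$ in every Sobolev norm, and (9) gives $|f|_{2\lambda_k}<\infty$. If $2\lambda_k\notin\Lambda$, then (8) gives (6) for $\gamma=2\lambda_k$ as well.

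Since (6) implies (2), part (a) is proved. ∎

## 5. Proof of (b)

If $P=0$, take a ball. Otherwise put
$$
\phi=P|_S,\qquad\lambda=\lambda_k,\qquad\gamma=\lambda+\sigma/2 .
$$
Then $0<\lambda<\gamma\le2\lambda$ and $\gamma<\lambda_{k+1}$. Let $G$ be the operator of Section 3 for this $\gamma$. We look for a solution of (5) of the form
$$
u=\varepsilon e^{-\lambda s}\phi+Gf
$$
with $\varepsilon>0$ small. By part (i) of the Lemma, we need $f=F(Ju)$. All constants below are independent of $\varepsilon$.

**The norm.** For $\beta\ge0$, let $X_\beta$ be the space of continuous paths $f:[0,\infty)\to H^m$ with
$$
[f]_\beta=\sum_{j\ge0}2^j|f_j|_\beta<\infty .
$$
It is complete, being a weighted $\ell^1$ sum of Banach spaces. The norm $[f]_\beta$ increases with $\beta$ and controls $\sup|f|$. The norm of a tuple means the largest norm of an entry.

**Gain of two derivatives.** Each entry of $J$ has order at most two and preserves $E_j$, so its norm on $E_j$ is at most $C(1+j^2)$. Since $(1+j^2)/|\lambda_j-\gamma|$ is bounded, part (i) of the Lemma gives
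$$
[JGf]_\lambda\le[JGf]_\gamma\le C[f]_\gamma. \tag{11}
$$

**Products.** At each time, $f_ig_j$ is the restriction of a polynomial of degree $i+j$, so it lies in $E_0\oplus\dots\oplus E_{i+j}$. Projections do not increase $\|\cdot\|$, and $\sum_{l\le i+j}2^l\le2^{i+j+1}$. Hence, for a constant $K$,
$$
[fg]_{\alpha+\beta}\le\sum_{i,j}2^{i+j+1}|f_ig_j|_{\alpha+\beta}\le K[f]_\alpha[g]_\beta .
$$
Because $\gamma\le2\lambda$, a product of $p\ge2$ elements of $X_\lambda$ therefore lies in $X_\gamma$. Its norm there is at most $K^{p-1}$ times the product of their norms in $X_\lambda$.

Near $0$, the function $F$ is a convergent power series with no constant or linear term. For some $R$, the absolute values of its coefficients of degree $p$ sum to at most $R^p$. Let $z,\tilde z$ be tuples with $[z]_\lambda,[\tilde z]_\lambda\le\delta$, where $\delta$ is small. Changing one factor at a time in each monomial gives
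$$
[F(z)-F(\tilde z)]_\gamma\le\sum_{p\ge2}pR^p(K\delta)^{p-1}[z-\tilde z]_\lambda\le C\delta\,[z-\tilde z]_\lambda. \tag{12}
$$

**The contraction.** On the ball $[f]_\gamma\le\varepsilon$ of $X_\gamma$, define
$$
\Phi(f)=F\big(J(\varepsilon e^{-\lambda s}\phi+Gf)\big).
$$
By (11), the argument of $F$ has norm at most $C\varepsilon$ in $X_\lambda$. So (11), (12) and $F(0)=0$ give
$$
[\Phi(f)]_\gamma\le C\varepsilon^2,\qquad[\Phi(f)-\Phi(\tilde f)]_\gamma\le C\varepsilon[f-\tilde f]_\gamma .
$$
For small $\varepsilon$, the map $\Phi$ is a contraction of the ball and has a fixed point $f$. The corresponding $u$ satisfies $[u]_\lambda\le C\varepsilon$ and, uniformly on $S$,
$$
u=\varepsilon e^{-\lambda s}\phi+O(e^{-\gamma s}). \tag{13}
$$

**The domain.** The weight $2^j$ dominates every power of $j$. So the series $\sum u_j$ and $\sum u_j'=\sum(f_j-\lambda_ju_j)$ converge in every $C^\ell(S)$, uniformly in $s$. Thus $u$ is a classical solution of (5), and differentiating (5) repeatedly in $s$ shows that $u$ is smooth. For the same reason, $\|u(s)\|_{C^2}\le C\varepsilon$ for all $s\ge0$.

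For small $\varepsilon$, the hypersurfaces (3) are therefore smooth and strictly convex. They move by mean curvature and shrink to the origin at time $1$. Let $\Omega$ be the domain bounded by $M_0$. Formula (13) is a case of (6), so the arrival time of $\Omega$ satisfies (1) with the polynomial $\varepsilon(2n)^{-1-\lambda}P$. A dilation of $\Omega$ turns this polynomial into $P$. ∎

## 6. Remark: the range of $\gamma$ cannot be extended

This remark is not needed for the proof. It shows that (2) fails for every $\gamma>2\lambda_k$ and every non-round $\Omega$.

Keep the notation of Section 4, so that $\lambda=\lambda_k$, and let a bar denote the mean over $S$. In (4), the term $\Delta h$ has mean zero and the last term is cubic. So $\bar u'-\bar u=O(e^{-3\lambda s})$. Since $\bar u$ is bounded, $\bar u=O(e^{-3\lambda s})$.

Put $g=e^{-s}u$. By (5) and Step 3, $g'=-(1+\lambda)e^{-(1+\lambda)s}(\phi_k+o(1))$ uniformly on $S$. In (7) we have $s+\log q=\log(1+u)=q^\lambda(\phi_k+o(1))$. The mean value theorem gives
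$$
t(x)-1+q=g(\omega,-\log q)-(1+\lambda)q^{1+2\lambda}\big(\phi_k(\omega)^2+o(1)\big).
$$
The first term on the right has mean $O(q^{1+3\lambda})$. Hence the spherical mean of $t-1+q$ is asymptotic to a negative multiple of $|x|^{2+4\lambda_k}$, whereas every $P_j$ with $j\ge k$ has mean zero.

The unnumbered display after Theorem 1.1 in the 2018 arXiv text of [S1] has the threshold $4+4\lambda_k$ in place of $2+4\lambda_k$. By the above it should read $2+4\lambda_k$, which is what Theorem 2.1 of that paper yields.
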